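\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bT{{\mathbb T}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The number of conditions imposed by an entire curve on a projective hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{quote}
{\small{\bf Abstract.} We prove that an entire curve which deforms along a family of codimension $c$ of hypersurfaces of degree $d\geq 2n$ in $\bP^n$ imposes at most $c$ conditions on forms of degree $d-2n$. For each $k\geq 2$ and all but finitely many such pairs $(n,d)$, we find the least codimension in which an entire curve with Zariski closure of dimension at least $k$ can deform: it is that of the hypersurfaces containing a $k$-plane. We also give a variant of the first result in which the curves are not assumed to deform.}
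\end{quote}

A projective variety is {\em hyperbolic} exactly when it contains no entire curve, that is, no nonconstant holomorphic image of $\bC$ (\cite{Bro}). According to the Kobayashi conjecture, this holds for a general hypersurface of degree $d\geq 2n-1$ in $\bP^n$, $n\geq 3$. The conclusion is known when $d$ is large with respect to $n$ (\cite{S}, \cite{Bk}, \cite{BK}), and the case $n=3$ is treated in \cite{GHX2}. In linear degree, Debarre, Pacienza and P\u aun proved in \cite{DPP} that for $d\geq 2n$, no entire curve deforms holomorphically over an open set of hypersurfaces. Very recently, Guo, Hou and Xie showed in \cite{GHX} that for $n$ large and $d\geq 2n-2$, the nonhyperbolic hypersurfaces have codimension $d-2n+3$, like those which contain a line. Here the codimension of an arbitrary set means half of its Hausdorff codimension.

These bounds do not take the curve into account, although a transcendental curve should be much harder to contain than a line. For an entire curve $f$ in $\bP^n$, $n\geq2$, let $h_f$ be the Hilbert function of the Zariski closure of $f(\bC)$. Put $N_d=\binom{n+d}{d}-1$, and let ${\mathcal X}\subset\bP^n\times\bP^{N_d}$ be the universal hypersurface of degree $d$, with fibers $X_t$. Singular fibers are allowed throughout.

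\medskip
\noindent{\bf Theorem A.} {\em Assume $d\geq 2n$. Let $U\subset\bP^{N_d}$ be a locally closed complex submanifold of codimension $c$, and let $\Phi:\bC\times U\to{\mathcal X}$ be a holomorphic map over $U$. Let $f$ be any of the maps $\Phi(\cdot,t)$ which is not constant.

{\rm (a)} We have $c\geq h_f(d-2n)$.

{\rm (b)} For each $k\geq2$ there is an integer $d_k$, independent of $n$, with the following property. If $d\geq d_k$ or $d\geq 2k(2n+1)$, and if the Zariski closure of $f(\bC)$ has dimension at least $k$, then
$$c\geq\binom{d+k}{k}-(k+1)(n-k).$$
This bound is attained for all $k<n$, and equality implies that the Zariski closure of $f(\bC)$ is a $k$-plane.}

\medskip
The theorem of \cite{DPP} is the case $c=0$ of (a). For lines one has $c=h_f(d-2n+2)$, so the number $2n$ in (a) is within $2$ of the best possible. Part (b) covers, for a given $k$, all but finitely many pairs $(n,d)$ with $d\geq 2n$. In particular, the least codimension in which a transcendental entire curve deforms is then exactly $\binom{d+2}{2}-3(n-2)$. For $d=2n$ this is $2n^2+7$, whereas \cite{DPP} gives the lower bound $1$, and \cite[Theorem 1.1]{GHX} the lower bound $4$. The statement is analogous to the results of Green and Voisin on the largest component of the Noether--Lefschetz locus (\cite{G}, \cite{V0}).

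Without any assumption on the dependence on $t$, we have the following.

\medskip
\noindent{\bf Theorem B.} {\em There is an absolute constant $C$ with the following property. Let $d\geq 2n$ and let $b$ be a positive integer. Outside a subset of $\bP^{N_d}$ of codimension at least $b-Cnd\log d$, every nonhyperbolic hypersurface contains an entire curve $f$ with $h_f(d-2n)<b$.}

\medskip
Thus the nonhyperbolic hypersurfaces which contain no rational or elliptic curve have codimension at least $\binom{d-2n+2}{2}-Cnd\log d$. This is quadratic in $d$ for every $n$; the bound of \cite[\S2.2]{GHX}, for $n$ large, is $\max(2n,d-2n+3)$. Applying Theorem A(a) to rational and elliptic curves, one sees for instance that for $d\geq C'n\log n$, with $C'$ absolute, the nonhyperbolic hypersurfaces containing neither a line nor a conic have codimension at least $3(d-2n)$.

One would like Theorem A to hold for arbitrary collections of entire curves. We do not prove this: Theorem B has an error term, and it concerns one entire curve on each hypersurface rather than all of them. Nor do we know whether the exceptions in (b) are needed.

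Here is the plan of the argument. The derivatives of $\Phi$ place evaluation along the curve in a linear space of small dimension and small height, and a Wronskian bounds this height from below. This comparison comes from \cite[\S2.1]{GHX}, where it is applied to the forms $(Z_1-\lambda Z_0)^d$. We apply it to forms $(Z_1-\lambda Z_0)^{2n}P(\lambda)$. Since $P$ may depend on $\lambda$, only $c$ linear conditions are needed to make them tangent to $U$, and this gives (a). For (b), the main difficulty is when $d$ is close to $2n$. If the curve has many equations of low degree, we use them to decrease the exponent $2n$. If not, we show that it moves along lines contained in the hypersurfaces, and we exclude this case. The appearance of lines is inspired by \cite{V}, \cite{CR} and the scroll argument of \cite{CoR}. For Theorem B, the derivatives of $\Phi$ are replaced with approximate deformations, constructed as in \cite{GHX}.

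We write $S^q$ for the space of forms of degree $q$ in $Z_0,\dots,Z_n$.

\medskip
\noindent{\bf Proof of Theorem A(a).}
We may take for $U$ a polydisc $\{|t_i|<2\}$ of dimension $p=N_d-c$, with $f=\Phi(\cdot,0)$. Choose an equation $F$ of $X_t$ depending holomorphically on $t$, and a holomorphic lift $x:\bC\times U\to\bC^{n+1}\setminus\{0\}$ of $\Phi$, so that $F(x)=0$. Put $\partial_0=\partial/\partial z$, $\partial_i=\partial/\partial t_i$ and $x'=\partial_0x$.

Let $K_0\subset K$ be the fields of meromorphic functions on $U$ and on $\bC\times U$. The forms with coefficients in $K_0$ which vanish at $x$ define a projective variety $Y$ over $K_0$. It is geometrically integral, because an element of $K$ which is algebraic over $K_0$ is killed by $\partial_0$. Let $h$ be its Hilbert function. Monomials in $x$ which are linearly independent for $t=0$ remain so for $t$ small, hence $h_f\leq h$.

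We begin with a form of the lemma on the logarithmic derivative. Put
$$\theta^2=1+\sum_{i=0}^p\frac{\|x\wedge\partial_ix\|^2}{\|x\|^4}.$$

\begin{lem}\label{tori}
For all large integers $\nu$, there is a torus $\bT_\nu=\{|z|=e^{s_0},\ |t_i|=e^{s_i}\}$, with $s\in[\nu^2,\nu^2+1]\times[-1,0]^p$, such that the mean $u_\nu$ of $\log\|x\|$ over $\bT_\nu$ is at least a positive constant times $\nu^2$, and the mean of $\log\theta$ is $O(\log u_\nu)$.
\end{lem}

\begin{proof}
The mean $u(s)$ of $\log\|x\|$ is smooth, convex and nondecreasing in each variable. It grows at least linearly in $s_0$, since $f$ is not constant. On a unit segment of the cube parallel to the $s_i$-axis, the nonnegative functions $u_{s_i}/u^2$ and $(u+u_{s_i})_{s_i}/(u+u_{s_i})^2$ have integral at most $1/\min u$. For $\nu$ large, these $2p+2$ functions are therefore all at most $1$ at some point of the cube, and there $u_{s_is_i}\leq4u^4$. Now $u_{s_is_i}$ is $2e^{2s_i}$ times the mean of $\|x\wedge\partial_ix\|^2/\|x\|^4$, and we conclude by concavity of the logarithm.
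\end{proof}

Fix a nonprincipal ultrafilter on the integers. For a nonzero vector $a$ of holomorphic functions on $\bC\times U$, let $M(a)$ be the limit along this ultrafilter of the mean of $u_\nu^{-1}\log\|a\|$ over $\bT_\nu$. By plurisubharmonicity, $M(a)\in[0,+\infty]$, and $M$ vanishes on nowhere vanishing functions. Any nonzero $a\in K^l$ is proportional to a {\em reduced} vector $a_{\rm red}$, that is, a holomorphic vector with no zeros in codimension one. We define the {\em height} of $a$ by $\hgt(a)=M(a_{\rm red})$. Thus $\hgt(x)=1$, and $\hgt(a)\leq M(a)$ if $a$ is holomorphic. The height of a polynomial is that of its vector of coefficients, and the height of a linear subspace is that of its Pl\"ucker vector.

\begin{lem}\label{height}
{\rm (i)} If $a\neq0$ is the value at $(a_1,\dots,a_l)$ of a multihomogeneous polynomial map of degrees $(e_1,\dots,e_l)$ with coefficients in $K_0$, then $\hgt(a)\leq\sum e_i\hgt(a_i)$.

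{\rm (ii)} The height is additive for products of polynomials and for tensor products of vectors.

{\rm (iii)} If $a_1,\dots,a_s\in K^l$, then $\hgt(1,\sum w_ia_i)=\hgt(1,a_1,\dots,a_s)$ for almost every unit vector $w\in\bC^s$.
\end{lem}

\begin{proof}
For (i), clear the denominators of the coefficients, which then become bounded on the tori, and take the $a_i$ reduced. For (ii), a product of reduced factors is reduced, and its norm is the product of the norms up to a bounded factor.

For (iii), let $(e,A_1,\dots,A_s)$ be a reduced representative. Since the divisor of $e$ has countably many components, $(e,\sum w_iA_i)$ is reduced for almost every $w$. At each point, $\log\|(e,A_1,\dots,A_s)\|-\log\|(e,\sum w_iA_i)\|$ is nonnegative, and its average in $w$ is uniformly bounded. Since $\sum1/u_\nu<\infty$, its mean over $\bT_\nu$ is $o(u_\nu)$ for almost every $w$.
\end{proof}

By (iii), we may choose the coordinates on $\bP^n$ so that $\hgt(x_0,x_1)=1$.

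For $j\geq0$, let $a_j$ be the dimension of the $K$-vector space spanned by the differentials $dE_x$, where $E$ runs over the equations of degree $j$ of $Y$. In particular $a_0=0$. Choose equations $E_1,\dots,E_{a_j}$ whose differentials form a basis. Let ${\mathcal D}_j$ be the space of derivations $D\in\bigoplus_{i\geq1}K_0\partial_i$ such that $(DE_l)(x)=0$ for all $l$, where $D$ acts on the coefficients of $E_l$. The subspace
$$W_j=K_0F+{\mathcal D}_jF\subset S^d\otimes K_0$$
has codimension at most $c+a_jh(j)$. Differentiating $F(x)=E_l(x)=0$, we get
$$(DF)(x)=-dF_x(Dx),\qquad (dE_l)_x(Dx)=0\qquad(D\in{\mathcal D}_j).\leqno(1)$$
Moreover, $dF_x$ and the $(dE_l)_x$ vanish on the independent vectors $x$ and $x'$.

\begin{prop}\label{space}
Let $v(\lambda)$ be a polynomial in one or several variables, with coefficients in $W_j$, such that $v(\lambda)(x)\neq0$. Then $v(\lambda)(x)$ belongs to a subspace $\Lambda\subset K[\lambda]$ of dimension $r\leq n-1-a_j$ and of height at most $r+2$, whose elements involve only monomials in $\lambda$ that occur in $v$.
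\end{prop}

\begin{proof}
Write $v=\sum_I\lambda^I(\gamma_IF+D_IF)$, and let $\Lambda$ be the space of polynomials $\sum_I\lambda^I\phi(D_Ix)$, where $\phi$ runs over the linear forms on $K^{n+1}$ vanishing on $x$ and $x'$. Its dimension $r$ is the rank of the vectors $D_Ix$ modulo $x$ and $x'$. By (1), it contains $v(\lambda)(x)$, and $r\leq n-1-a_j$.

The collection of all products $x\wedge x'\wedge D_{I_1}x\wedge\dots\wedge D_{I_r}x$ is the tensor product of the Pl\"ucker vector of $\Lambda$ with a nonzero vector. Once the denominators of the $D_I$ are cleared, it is holomorphic, with norm $O(\|x\|^{r+2}\theta^{r+1})$ on the tori. Lemmas \ref{tori} and \ref{height}(ii) give $\hgt(\Lambda)\leq r+2$.
\end{proof}

\begin{lem}\label{witness}
If a subspace $W\subset S^d\otimes K_0$ has codimension less than $h(d-m)$, there is a polynomial $v(\lambda)=(Z_1-\lambda Z_0)^mP(\lambda)$ with coefficients in $W$ such that $v(\lambda)(x)\neq0$.
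\end{lem}

\begin{proof}
Choose $A\subset S^{d-m}\otimes K_0$ of dimension $h(d-m)$ on which evaluation at $x$ is injective. Multiplication by $(Z_1-\lambda Z_0)^m$, followed by reduction modulo $W$, has a nonzero kernel on $A\otimes K_0(\lambda)$. Take an element of this kernel and clear its denominators.
\end{proof}

\begin{prop}\label{main}
For every $j\geq0$, we have $h(d-2n+2a_j)\leq c+a_jh(j)$.
\end{prop}

\begin{proof}
If not, apply Lemma \ref{witness} to $W_j$ with $m=2n-2a_j$, and let $\Lambda$ be given by Proposition \ref{space}. The Wronskian of a basis of $\Lambda$ is a nonzero polynomial which depends linearly on the Pl\"ucker vector, so its height is at most $r+2$. If the basis contains $v(\lambda)(x)$, we see that the Wronskian is divisible by $(x_1-\lambda x_0)^{m-r+1}$, so its height is at least $m-r+1$. Hence $m\leq2r+1\leq m-1$, which is absurd.
\end{proof}

Part (a) is the case $j=0$.\hfill$\Box$

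\medskip
\noindent{\bf Proof of Theorem A(b).}
We keep the same notation, and we let $\kappa\geq k\geq2$ and $e$ be the dimension and the degree of $Y$.

\begin{lem}\label{hilbert}
The following inequalities hold.

{\rm (i)} $h(q)\geq\sum_{i=0}^{\min(e-1,q)}\binom{q-i+\kappa}{\kappa}$.

{\rm (ii)} $h(lj)\geq l^2h(j)/6$ for $l,j\geq1$.

{\rm (iii)} $h(i)\geq\binom{i+n-a_j}{i}$ for $i\leq j$.

{\rm (iv)} $h(d)\leq c+(n-\kappa)h(e)$.
\end{lem}

\begin{proof}
For (i), project $Y$ birationally onto a hypersurface of degree $e$ in $\bP^{\kappa+1}$.

For (ii), embed $Y$ in $\bP^{h(j)-1}$ by forms of degree $j$. The first difference of a Hilbert function is at least the Hilbert function of a general hyperplane section. A general linear section of codimension two spans a $\bP^{h(j)-3}$, so its Hilbert function is at least $h(j)-2$ in all positive degrees. Summing twice, we get $h(lj)\geq\binom{l+1}{2}(h(j)-2)$, and $h(j)\geq3$.

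For (iii), choose a nonzero maximal minor of the Jacobian matrix of $E_1,\dots,E_{a_j}$ at $x$. We claim that no nonzero form of degree $i\leq j$ in the $n+1-a_j$ variables not used in this minor vanishes at $x$. Indeed, such a form $E$ of minimal degree has $dE_x\neq0$, and the differential of $Z_0^{j-i}E$ would not be a combination of the $(dE_l)_x$.

For (iv), recall that cones of degree $e$ cut out $Y$ at its smooth points. Hence $a_e=n-\kappa$ and, for $j=e$, the form $dF_x$ is a combination of the $(dE_l)_x$. By (1), all elements of $W_e$ vanish at $x$.
\end{proof}

The next lemma describes what happens when the Wronskian estimate is nearly an equality.

\begin{lem}\label{plane}
Let $j\geq2$, $n\geq4j$ and $m=2n-j$. Let $y\in K^3$ have height $1$, and suppose that $y^m$ lies in a subspace $\Lambda\subset\Sym^mK^3$ of dimension $r\leq n-1$ and height at most $r+2$. Then $y$ lies in a two-dimensional subspace of $K^3$ of height at most $\eta=j/\binom{n-3j}{2}$.
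\end{lem}

\begin{proof}
We view $\Sym^mK^3$ as the space of forms of degree $m$ in $\lambda=(\lambda_0,\lambda_1,\lambda_2)$. Suppose first that all two-dimensional subspaces containing $y$ have height at least $1/2$. If $\Lambda\neq Ky^m$, there is a partial derivative $B$ of order $m-1$ such that the induced map $\Lambda\to K^3/Ky$ is nonzero. Its kernel $\Lambda_1$ contains $y^m$.

If this map has rank two, contracting the Pl\"ucker vector of $\Lambda$ with $(\varphi,\psi)\mapsto y\wedge B\varphi\wedge B\psi$ gives that of $\Lambda_1$, so $\hgt(\Lambda_1)\leq\hgt(\Lambda)+1$. If it has rank one, contracting with $\varphi\mapsto y\wedge B\varphi$ gives the tensor product of the Pl\"ucker vectors of $\Lambda_1$ and of $Ky+B\Lambda$, so $\hgt(\Lambda_1)\leq\hgt(\Lambda)+1/2$. Repeating this until we reach $Ky^m$, we find $m\leq r+2+(r-1)/2\leq3n/2$, which is false.

So $y$ lies in some $L=Ky\oplus Kw$ with $\hgt(L)<1/2$. The Pl\"ucker vector of $L$ defines a derivation of $K[\lambda]$ whose kernel in degree $m$ is $\Sym^mL$. Let $\Lambda'=\Lambda\cap\Sym^mL$, of dimension $r'$. Contracting the Pl\"ucker vector of $\Lambda$ with the $(r-r')$-th exterior power of this derivation, we get
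$$\hgt(\Lambda')\leq r+2+(r-r')\hgt(L).$$

Let $(\varphi_l)$ be a basis of $\Lambda'$ containing $y^m$, and consider the Wronskian at $\sigma=0$ of the functions $\sigma\mapsto\varphi_l(\lambda+\sigma\mu)$. It is a polynomial in $(\lambda,\mu)$ of height at most $\hgt(\Lambda')$. It is nonzero, since the $\varphi_l$ are independent binary forms in $y$ and $w$. It depends only on the values of $y$ and $w$ at $\lambda$ and $\mu$, is homogeneous of degree $\binom{r'}2$ in $\mu$, and does not change if a multiple of $\lambda$ is added to $\mu$. It is therefore divisible by the $\binom{r'}2$-th power of $y(\lambda)w(\mu)-w(\lambda)y(\mu)$, which has height $\hgt(L)$. It is also divisible by $y(\lambda)^{m-r'+1}$. Hence $\hgt(\Lambda')\geq m-r'+1+\binom{r'}2\hgt(L)$, and
$$\binom{r'}{2}\hgt(L)+\frac{r-r'}2\leq2r+1-m\leq j.$$
This gives $r\geq n-j$, then $r'\geq n-3j$, and finally $\hgt(L)\leq\eta$.
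\end{proof}

\begin{prop}\label{half}
If $c\leq d^k$ and $d$ is large in terms of $k$, then $h(\lceil d/2\rceil)\leq2d^k$.
\end{prop}

\begin{proof}
If $d\geq4n$, this follows from Proposition \ref{main} with $j=0$. From now on, let $j=k+3$. If $a_j\geq n/2$, the same proposition gives $h(\lceil d/2\rceil)\leq c+dh(j)$, while $dh(j)\leq\frac12h(\lceil d/2\rceil)$ by Lemma \ref{hilbert}(ii), and we are done.

It remains to exclude the case $d<4n$, $a_j<n/2$. Here $n$ is large, and Lemma \ref{hilbert}(iii) gives
$$h(i)\geq(d/8)^i/i!\qquad(i\leq k+3).\leqno(2)$$

We first construct a line through $x$. Put $m=2n-j$, and let $\ell$ be a linear form in $Z_2,\dots,Z_n$ with complex coefficients. By (2), $h(d-m)>c\binom{m+2}2$. So there is $P\in S^{d-m}\otimes K_0$ with $P(x)\neq0$ such that $(\lambda_0Z_0+\lambda_1Z_1+\lambda_2\ell)^mP$ has its coefficients in $W_0$. By Proposition \ref{space} and Lemma \ref{plane}, there is a linear relation of height at most $\eta=O(n^{-2})$ between $x_0$, $x_1$ and $\ell(x)$. Since $\hgt(x_0,x_1)=1>\eta$, it can be written
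$$\ell(x)=A_\ell x_0+B_\ell x_1,\qquad\hgt(1,A_\ell,B_\ell)\leq\eta.$$

Write $A_i,B_i$ for the coefficients attached to $\ell=Z_i$, and $\tau=(A_i,B_i)_{2\leq i\leq n}\in K^{2n-2}$. Then $\hgt(1,\tau)\leq(n-1)\eta$. For $\ell=\sum w_iZ_i$, we must have $(A_\ell,B_\ell)=\sum w_i(A_i,B_i)$, since the difference would otherwise be a relation between $x_0$ and $x_1$ of height at most $n\eta<1$. By Lemma \ref{height}(iii), we obtain $\hgt(1,\tau)\leq\eta<1/d$.

Let $L$ be the line over $K$ with equations $Z_i=A_iZ_0+B_iZ_1$. The binary form $F|_L$ is divisible by $x_1Z_0-x_0Z_1$. If it were nonzero, its height would be at least $1$ and at most $d\hgt(1,\tau)<1$. Hence $F|_L=0$.

We regard this identity as a system of equations over $K_0$ satisfied by $\tau$. The field $K_0(\tau,x_1/x_0)$ contains the function field of $Y$, so $K_0(\tau)$ has transcendence degree at least $k-1$ over $K_0$. The Jacobian matrix of the system at $\tau$ therefore has rank at most $m'=2n-1-k$. Applying $\partial_1,\dots,\partial_p$ to the system, we see that the restrictions to $L$ of all elements of $W_0$ lie in the image of this matrix.

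On the other hand, $h(d-m')\geq h(k+1)>c$ by (2). Lemma \ref{witness} gives $v(\lambda)$, with coefficients in $W_0$, whose restriction to $L$ is a nonzero multiple of $(Z_1-\lambda Z_0)^{m'}$. The derivatives in $\lambda$ of orders $0,\dots,m'$ of this restriction vanish to distinct orders along $Z_1=\lambda Z_0$, so they are linearly independent over $K(\lambda)$. This contradicts the bound on the rank.
\end{proof}

We can now conclude. Suppose that $c\leq\binom{d+k}k-(k+1)(n-k)$ and that $Y$ is not a $k$-plane. By Lemma \ref{hilbert}(i),
$$h(q)\geq\binom{q+k}{k}+\binom{q+k-1}{k}\qquad(q\geq1).\leqno(3)$$
If $d\geq2k(2n+1)$, Proposition \ref{main} gives the contradiction
$$c\geq2\binom{d-2n-1+k}{k}\geq2\Bigl(1-\frac{k(2n+1)}d\Bigr)\binom{d+k}k\geq\binom{d+k}k.$$
If instead $d$ is large in terms of $k$, then $c\leq d^k$, and Proposition \ref{half} and Lemma \ref{hilbert}(i) show that $\kappa=k$ and that $e$ is bounded in terms of $k$. So is $h(e)$, because the linear span of $Y$ has dimension less than $k+e$. Then (3) and Lemma \ref{hilbert}(iv) give $c\geq\binom{d+k}k+\binom{d+k-1}k-O(d)$, again a contradiction since $k\geq2$.

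Thus $Y$ is a $k$-plane. So is the Zariski closure of $f(\bC)$, since $h_f(1)\leq k+1$, and Lemma \ref{hilbert}(iv) is the inequality to be proved.

Finally, the pairs formed by a hypersurface and a $k$-plane contained in it make up an irreducible variety of dimension $N_d-\binom{d+k}k+(k+1)(n-k)$. Its projection to $\bP^{N_d}$ is generically finite onto its image, because the plane $Z_{k+1}=\dots=Z_n=0$ has no first order deformation in the hypersurface
$$\sum_{i=1}^{n-k}Z_{k+i}Z_0^{d+1-2i}Z_1^{2i-2}=0.$$
Near a general point of the image, the plane can be parametrized holomorphically, and it carries the Zariski dense curve $(1:e^z:e^{z^2}:\dots:e^{z^k})$. So the bound is attained.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem B.}
Put $N=N_d+1$ and $b'=b-Cnd\log d$; the constant $C$ is chosen below. We may assume $b'>0$ and $b\leq\dim S^{d-2n}$. Let ${\mathcal O}$ be the set of nonzero $F\in S^d$ such that all entire curves in the hypersurface $X_F=\{F=0\}$ satisfy $h_f(d-2n)\geq b$.

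This set is open. Indeed, a nonzero $F$ lies outside ${\mathcal O}$ if and only if there is an entire curve on which both $F$ and a subspace of codimension $b-1$ of $S^{d-2n}$ vanish. By Brody's lemma we may require $\|f'\|\leq\|f'(0)\|=1$, and these conditions pass to the limit.

The pairs formed by a hypersurface and a nonconstant map $f$ from $\bP^1$ to it, with $h_f(d-2n)\geq b$, make up countably many algebraic varieties. By Theorem A(a), applied to local sections, their images in $\bP^{N_d}$ have codimension at least $b$. So if Theorem B fails, there is a compact set ${\mathcal K}\subset{\mathcal O}$ such that the set $E$ of those $F\in{\mathcal K}$ for which $X_F$ contains an entire curve, but no rational curve, has Hausdorff dimension greater than $2(N-b')$. We show that this is impossible.

For a vector-valued function $g$, let $m_\rho(g)$ be the mean of $\log\|g\|$, and $\|g\|_\rho$ the quadratic mean of $\|g\|$, over $|z|=\rho$. Put $g^\#=\|g\wedge g'\|/\|g\|^2$. Fubini--Study forms are denoted by $\omega$ and give area $1$ to lines, so that $[g]^*\omega$ has density $(g^\#)^2/\pi$.

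The construction in the next proposition is that of \cite[\S\S2.2--2.4]{GHX}. We carry it out in full, because we need the precise number of directions that are lost.

\begin{prop}\label{sard}
There are a form $F_\infty\in{\mathcal K}$ and a sequence of integers $T\to\infty$ and, for each $T$, a number $\alpha=e^{-o(T)}<1$, a subspace $W_T\subset S^d$ of codimension $b-1$, and polynomial maps $g,\xi_G:\bC\to\bC^{n+1}$, with $\xi_G$ linear in $G\in W_T$, such that the following hold.

{\rm (i)} The maps $g$ and $\xi$ are bounded by $e^{O(T)}$ on $|z|\leq3/2$. On $|z|\leq1$, the map $g$ has no zeros and $F_\infty(g)=o(\|g\|^d)$ uniformly.

{\rm (ii)} The numbers $\log\|g(0)\|$, $\log\|g(0)\wedge g'(0)\|$, $m_\alpha(g)$ and $m_1(g)-T$ are $o(T)$. Moreover, $m_1(g')\leq T+o(T)$ and $m_1(g,\xi)\leq(1+\frac1{2n})T+o(T)$.

{\rm (iii)} At each point of $|z|\leq1$ where $g^\#\geq1/T$, there is a linear form $\phi$ vanishing on $g$ and $g'$ such that, uniformly, $\|\phi\|=O(\|g\|^{d-1})$ and $\phi(\xi_G)=G(g)+o(\|G\|\,\|g\|^d)$.
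\end{prop}

\begin{proof}
We fix a small $\varepsilon>0$ and find such data for arbitrarily large $T$, with $O(\varepsilon T)$ in place of $o(T)$. A diagonal argument then concludes. The constants $C_1$ and $C_2$ below are absolute. Put $\alpha=e^{-\varepsilon T}$ and $\delta=e^{-T/2n}$.

\smallskip
{\em Discs in the hypersurfaces.} For $F\in E$, choose $f:\bC\to X_F$ with $\|f'\|\leq\|f'(0)\|=1$. Let $A(z,\rho)$ be the area of $f$ on the disc of center $z$ and radius $\rho$, and put $T(z,r)=\int_0^rA(z,\rho)\,d\rho/\rho$ and $T^*(r)=\sup_zT(z,r)$. Since $f$ is not rational, $T^*(r)/\log r\to\infty$. Covering a disc of radius $8r$ by discs of radius $r/4$, we see that $T^*(8r)/T^*(r/2)$ is bounded by an absolute constant.

Choose $z_1$ with $T(z_1,r/2)\geq\frac12T^*(r/2)$, and let $z_0$ be a nearest point to $z_1$ at which $\|f'\|\geq1/r$. Then $A(z_1,\rho)\leq\rho^2/r^2+A(z_0,2\rho)$, so $T(z_1,r/2)\leq1+T(z_0,r)$. Let $T$ be the integer part of $T(z_0,r)$. Lift $f(z_0+rz)$ to a map $g$ on $|z|<4$ for which $\log\|g\|$ is a constant minus the Green potential of the area form. This potential is at most $T^*(8r)$, and its gradient near $0$ is $O(r^2)=e^{o(T)}$. For $r$ large, we thus have $F(g)=0$ and
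$$\|g(0)\|=1\leq\|g(0)\wedge g'(0)\|,\qquad T\leq m_1(g)\leq T+1,\qquad\bigl|\log\|g\|\bigr|\leq C_1T,$$
with $\|g\|\leq2$ on $|z|\leq\alpha$. Let $E_T$ be the set of $F\in E$ which admit such a map $g$. Each $F\in E$ lies in infinitely many $E_T$.

After increasing $C_1$, there is also a holomorphic $u$ on $|z|<3$ with $u\cdot g=1$ and $\|u\|\leq e^{C_1T}$. Indeed, put $\beta_i=\bar g_i/\|g\|^2$, solve $\bar\partial\gamma_{il}=\beta_i\bar\partial\beta_l$ by a Cauchy transform, and take $u_i=\beta_i+\sum_l(\gamma_{il}-\gamma_{li})g_l$.

The subharmonic functions on $|z|<4$ which are bounded by $C_1$ in absolute value, and have mean at most $1+\varepsilon/2$ on the unit circle, form a compact subset of $L^1_{\rm loc}$. Each of them is less than $1+\varepsilon+{\rm Re}\,w$ near the closed unit disc, for some polynomial $w$ with $w(0)=0$. By Hartogs' lemma, finitely many polynomials $w$ and one neighborhood suffice for all of them. This applies to the functions $T^{-1}\log\|g\|$.

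If the $\delta$-neighborhood of $E_T$ had volume at most $\delta^{2b'}$ for all large $T$, then $E_T$ could be covered by $O(\delta^{2b'-2N})$ balls of radius $2\delta$, and $E$ would have dimension at most $2(N-b')$. So for arbitrarily large $T$, we may shrink $E_T$ so that a single $w$ serves for all its elements, while its $\delta$-neighborhood $E_T'$ has volume at least $\delta^{2b'}/T$.

\smallskip
{\em A volume estimate.} Let $D=C_2dT$, with $C_2$ a large integer. Consider the vector space of all $(F',F'',g,u,R_1,R_2)$, where $F',F''\in S^d$ and the other entries are polynomials in $z$ of degree less than $D$, with values in $\bC^{n+1}$ for $g$ and $u$. Give it the Hermitian norm whose square is the sum of the squares of
$$e^{-\varepsilon T}\|(F',F'')\|,\qquad e^{-\varepsilon T}\|g\|_\alpha,\qquad e^{-(1+2\varepsilon)T}\|e^{-Tw}(g,g')\|_1,$$
$$e^{-(C_1+1)T}\|(g,u)\|_2,\qquad2^D\|(R_1,R_2)\|_1.$$
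Write $F=F'+\delta F''$. The equations
$$R_1\equiv F(g),\qquad R_2\equiv u\cdot g-1\pmod{z^D}$$
define a graph ${\mathcal G}$ of dimension $s=O(T)$ and degree at most $(2d+2)^D$. Its volume in the unit ball is therefore at most $(2d+2)^D\pi^s/s!$. The function
$$\psi=\max\bigl(0,\ \log\|g(0)\wedge g'(0)\|+m_1(g)-T+2\bigr)$$
is plurisubharmonic, and at most $T$ on the unit ball.

By truncating the maps $g$ and $u$ found above, we obtain over each $F'\in E_T'$ a point of ${\mathcal G}$ with norm at most $e^{-\varepsilon T/2}$ at which $\psi\geq1$. The truncation errors are negligible for $C_2$ large, because $\|g\|\geq e^{-C_1T}$ and ${\rm Re}\,w\geq-C_1-2$ on the unit circle. By Lelong's mean value inequality, the integral of $\psi$ over the part of this fiber inside the unit ball is at least $\frac12\pi^{s-N}/(s-N)!$.

Let $J$ be the product of the singular values of the differential of $e^{-\varepsilon T}F':{\mathcal G}\to S^d$; all of them are at most $1$. Computing the integral of $\psi J^2$ by the coarea formula, we find a point of ${\mathcal G}$ in the unit ball, lying over $E_T'$, at which $\psi>0$ and
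$$J^2\geq\tfrac14\pi^{-N}T^{-2}e^{-2N\varepsilon T}\delta^{2b'}(2d+2)^{-D}\geq\delta^{2b'}(2d+2)^{-2D}.$$
From now on, $F$, $g$ and $u$ refer to this point. The number of singular values smaller than $\delta T$ is at most $b'+2C_2nd\log(2d+2)+o(1)$, which is less than $b$ if $C=5C_2$. So there is a subspace $W_T$ of codimension $b-1$ whose elements $G$ lift linearly to tangent vectors of ${\mathcal G}$ with $\dot F'=G$ and with norm at most $e^{-\varepsilon T}\|G\|/(\delta T)$. We have $\|\dot F-G\|\leq\|G\|/T$, and we put $\xi_G=\dot g$. The upper bounds in (ii) follow from the definition of the norm, and the lower bounds then follow from $\psi>0$.

\smallskip
{\em The error terms.} Let $\|G\|=1$. On $|z|\leq3/2$, the maps $g,g',u,\xi_G$ are bounded by $e^{(C_1+2)T}$, so the functions
$$F(g),\qquad u\cdot g-1,\qquad\dot F(g)+dF_g(\xi_G)$$
are bounded by $e^{(C_1+3)dT}$. Their Taylor coefficients of order less than $D$ are at most $2^{-D}/\delta$. On $|z|\leq1$, these functions and their derivatives are therefore bounded by $e^{(C_1+4)dT}(2/3)^D$. For $C_2$ large, this gives first $\|g\|\geq e^{-(C_1+3)T}$, and then the bound $e^{-(4C_1+11)T}\|g\|^d$ for all of them. The distance from $F$ to ${\mathcal K}$ tends to $0$, so (i) holds for a limit $F_\infty$ of the forms $F$.

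Finally, $\|g'\|$ and $\|\xi_G\|$ are at most $e^{(2C_1+5)T}\|g\|$. Where $g^\#\geq1/T$, the restriction of $dF_g$ to the plane spanned by $g$ and $g'$ thus has norm $O(Te^{-(2C_1+6)T}\|g\|^{d-1})$. The form $\phi$ which is zero on this plane and equal to $-dF_g$ on its orthogonal complement satisfies (iii).
\end{proof}

Put $\chi=\min(\log^+(1/|z|),\log(1/\alpha))$. By Jensen's formula, the measure $T^{-1}\chi\,[g]^*\omega$ has mass $(m_1(g)-m_\alpha(g))/T\to1$. Passing to a subsequence, we may assume that its image under $[g]$ converges to a probability measure $\mu$ on $X_{F_\infty}$, and that $W_T$ converges to a subspace $W$.

\begin{lem}\label{duval}
If an algebraic subset $V\subset\bP^n$ contains no entire curve, then $\mu(V)=0$.
\end{lem}

\begin{proof}
Let $A(\rho)$ and $L(\rho)$ be the area and the boundary length of $[g]$ on $|z|\leq\rho$. By Jensen's formula $A(1)=O(T)$, so $\int_\alpha^1L\,d\rho/\rho=o(T)$ by the Cauchy--Schwarz inequality. Let $A_V(\rho)$ be the part of the area lying in a neighborhood of $V$, which shrinks to $V$ slowly enough as $T\to\infty$. If $\mu(V)>0$ and $\kappa_T\to\infty$ slowly enough, the function $A_V-\frac12\mu(V)A-\kappa_TL$ has positive integral for $d\rho/\rho$ on $[\alpha,1]$. Choosing radii at which it is positive, we obtain an Ahlfors current which charges $V$. By Duval's theorem \cite{Du}, if an Ahlfors current charges a compact set, some entire curve meets that set in a set of positive area. Such a curve is contained in $V$.
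\end{proof}

We now choose unitary coordinates on $\bP^n$. Let $y=g_1/g_0$ and $Q=\{|Z_0|^2+|Z_1|^2\geq\rho\|Z\|^2\}$. On $[g]^{-1}(Q)$, the form $y^*\omega$ is bounded by a constant multiple of $[g]^*\omega$. By unitary invariance, the average of ${\bf 1}_{[g]^{-1}(Q)}\,y^*\omega$ over all coordinate systems is $\gamma\,[g]^*\omega$, where $\gamma\to1$ as $\rho\to0$. Fix $\rho$ such that $(n+2)\gamma>n+\frac32$. By Fatou's lemma and the Borel--Cantelli lemma, we may choose the coordinates and a subsequence so that
$$\lim\frac1T\int_{[g]^{-1}(Q)}\chi\,y^*\omega\geq\gamma,\qquad\|(g_0,g_1)(0)\|\geq\frac{\|g(0)\|}T.\leqno(4)$$
By the second inequality and Jensen's formula, both $y^*\omega$ and $\chi\,y^*\omega$ have integral $O(T)$ over the unit disc.

The space $B_\lambda=\{P\in S^{d-2n}:(Z_1-\lambda Z_0)^{2n}P\in W\}$ has codimension less than $b$. Since $F_\infty\in{\mathcal O}$, its base locus in $X_{F_\infty}$ contains no entire curve. Take $\lambda_0$ with $\dim B_{\lambda_0}$ minimal. By Lemma \ref{duval} and Fubini's theorem, some $P_0\in B_{\lambda_0}$ satisfies $\mu(P_0=0)=0$, and by minimality there is a polynomial $P(\lambda)\in B_\lambda$ with $P(\lambda_0)=P_0$. Put $v(\lambda)=(Z_1-\lambda Z_0)^{2n}P(\lambda)$, and let $v_T(\lambda)$ be its orthogonal projection to $W_T$.

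Choose unitary matrices $A_0,\dots,A_{n-2}$ such that the vectors $A_ig(0)$ form an orthogonal basis of the orthogonal complement of $g(0)$ and $g'(0)$. Define
$$\sigma=\xi_{v_T(\lambda)}+\tau\sum_i\frac{\lambda^i}{i!}A_ig,\qquad\Omega(z,\lambda)=\det(g,g',\sigma,\partial_\lambda\sigma,\dots,\partial_\lambda^{n-2}\sigma).$$
The coefficient of $\tau^{n-1}$ in $\Omega(0,0)$ has modulus $e^{o(T)}$, so we can fix $\tau$ with $|\tau|=1/T$ and $|\Omega(0,0)|\geq e^{-o(T)}$. We regard $\Omega(z,\cdot)$ as a binary form of the fixed degree $(n-1)\deg_\lambda v$. Let $\Gamma\subset\bC\times\bP^1$ be the divisor of $\Omega$, with its vertical components $\{z\}\times\bP^1$ removed. Applying Jensen's formula in $z$ and averaging over $\lambda\in\bP^1$, we get from Proposition \ref{sard}(ii) and Hadamard's inequality
$$\int_\Gamma\chi\,\lambda^*\omega\leq\Bigl(2+(n-1)\Bigl(1+\frac1{2n}\Bigr)\Bigr)T+o(T)\leq\Bigl(n+\frac32\Bigr)T+o(T).\leqno(5)$$
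Similarly, by Proposition \ref{sard}(i), the integral of $\lambda^*\omega$ over $\Gamma\cap\{|z|\leq1\}$ is $O(T)$.

Consider the positive currents $T^{-1}(y,\lambda)_*(\chi[\Gamma])$ on $\bP^1\times\bP^1$. They have bounded mass. Their boundaries tend to $0$ by the Cauchy--Schwarz inequality, since $\int|d\chi|^2=o(T)$. So a subsequence converges to a closed positive current. By the Skoda--El Mir and support theorems, the part of this current carried by the diagonal $\Delta$ is a multiple $a[\Delta]$. Testing against $\lambda^*\omega$, we deduce from (5) that $a\leq n+\frac32$.

We now bound $a$ from below. Fix $\eta>0$, and consider the points $z$ of the unit disc at which
$$[g]\in Q,\qquad|P_0(g)|\geq\eta\|g\|^{d-2n},\qquad g^\#\geq1/T,\qquad\Omega(z,\cdot)\neq0.\leqno(6)$$
At such a point, the polynomials $\phi(\sigma)$, for $\phi$ vanishing on $g$ and $g'$, form a space of dimension $n-1$ whose Wronskian is proportional to $\Omega(z,\cdot)$. By Proposition \ref{sard}(iii), this space contains $v(\lambda)(g/\|g\|)+o(1)$. Any limit of these spaces along which $g/\|g\|$ tends to a vector $x$ thus contains a nonzero multiple of $(x_1-\lambda x_0)^{2n}$, and its Wronskian vanishes to order at least $n+2$ at $x_1/x_0\in\bP^1$. The divisor of the Wronskian depends continuously on the space. By compactness, $\Omega(z,\cdot)$ has at least $n+2$ zeros, counted with multiplicity, at distance $o(1)$ from $y(z)$, uniformly under (6).

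The points of $[g]^{-1}(Q)$ at which (6) fails contribute to the limit in (4) at most a constant times $\mu(|P_0|\leq\eta\|Z\|^{d-2n})$, and this tends to $0$ with $\eta$. Testing against $y^*\omega$, we find $a\geq(n+2)\gamma>n+\frac32$. This contradiction proves Theorem B.\hfill$\Box$

\end{document}
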